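\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\providecommand{\keywords}[1]{\paragraph{Keywords} #1}
\providecommand{\msc}[1]{\paragraph{Mathematics Subject Classification} #1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}

\newcommand{\prob}{\mathbb P}
\newcommand{\expec}{\mathbb E}
\numberwithin{equation}{section}

\title{A short proof of metastability for the Ising model on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dommers showed that the Ising model on a random $r$-regular graph with $n$ vertices, in a small positive field, needs a time $\exp(\beta(r/2+\mathcal O(\sqrt r))n)$ to pass from all minus to all plus as $\beta\to\infty$, and that all minus is the only metastable state if $r\geq6$. We give a short elementary proof of this theorem. The only result that we quote is Bollob\'as' lower bound on the isoperimetric number. The uniqueness of the metastable state is derived from the submodularity of the edge boundary, by an argument that works for every $r\geq3$.
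\end{abstract}

\keywords{Metastability, Ising model, random regular graphs, submodularity}

\msc{60K35, 82C20}

\section{Introduction}

The ferromagnetic Ising model describes spins with values $\pm1$ that sit on the vertices of a graph and prefer to agree with their neighbors. In a positive field, the all plus configuration $\boxplus$ has the lowest energy. Glauber dynamics started from the all minus configuration $\boxminus$ can only get there by creating many disagreeing edges on the way, and at low temperature this takes a long time. Two basic questions in the study of this {\em metastability} are how long the passage takes, and whether $\boxminus$ is the deepest trap of the dynamics.

Both the pathwise approach~\cite{CGOV,MNOS} and the potential theoretic approach~\cite{BEGK,BdH} reduce these questions to questions about the energy landscape. On the two- and three-dimensional torus they have precise answers~\cite{NS,BC,BM}, because the best paths from $\boxminus$ to $\boxplus$ are known explicitly.

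On random graphs these paths are not known. Montanari and Saberi~\cite{MS} expressed the worst-case hitting time of $\boxplus$ through a variant of the cutwidth, and showed that its exponent is linear in the number of vertices $n$ on random regular graphs. Dommers~\cite{Dom} located the exponent at $(r/2+\mathcal O(\sqrt r))n$ for degree $r\geq3$, and identified $\boxminus$ as the unique metastable state for $r\geq6$. His proof starts from a small bisection, provided by a theorem of Alon~\cite{Alon}, and connects it to $\boxminus$ and $\boxplus$ by iterating a two-stage descent. The cost of the descent is controlled by the isoperimetric bound of Bollob\'as~\cite{Bol}, and the results of~\cite{MNOS} turn the energy estimates into time estimates. Dommers, den Hollander, Jovanovski and Nardi~\cite{DHJN} treated general degree sequences, using large deviation estimates for cuts in the configuration model. In both papers, uniqueness is obtained by comparing an explicit upper bound on the depth of the other traps with an explicit lower bound for $\boxminus$, which leads to conditions on the degrees. Mixing times at fixed temperature are studied in~\cite{CHK}.

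In this paper we reprove the theorem of~\cite{Dom}. We keep its short argument for the lower bound. For the upper bound we use a single greedy path, which works from every initial configuration. The greedy rule also appears in~\cite[Section~2]{DHJN}. We analyze it with the classical observation that deleting a vertex of minimum degree does not lower the edge density of a graph.

For uniqueness we compare the other traps with $\boxminus$ directly. We let a droplet grow along an optimal path, whose shape we never need to know, and overwrite the given configuration on this droplet. By submodularity this is cheaper than growing the droplet in $\boxminus$, provided that part of the droplet already has the right sign. This device is standard on the torus and the hypercube, where symmetry lets one move the droplet to a suitable place; see~\cite{BM}, \cite[Chapter~17]{BdH} and~\cite{Jov}. Submodularity is also central in~\cite{MS}. What we add is a substitute for symmetry: we join the optimal path at the {\em last} time at which almost all spins under the droplet have the same sign, and we overwrite with that sign, whether it is plus or minus.

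\section{Model definitions and preliminary results}

We use the model and the terminology of~\cite{Dom}.

\subsection{Random regular graphs}

Throughout, $G_n=([n],E_n)$ is a simple $r$-regular graph on $[n]=\{1,\dots,n\}$, where $n>r\geq3$ and $nr$ is even. It is called a {\em random $r$-regular graph} if it is uniformly distributed among such graphs. A property holds {\em with high probability (whp)} if its probability tends to one as $n\to\infty$ with $r$ fixed.

For $A\subseteq[n]$, let $e(A)$ be the number of edges inside $A$, and let $b(A)=r|A|-2e(A)$ be the number of edges between $A$ and $A^c$. Then $b(A)=b(A^c)$, and adding a vertex to $A$ increases $b(A)$ by at most $r$. Moreover, $b$ is {\em submodular}:
\begin{equation}\label{eq-sub}
b(A\cup B)+b(A\cap B)\leq b(A)+b(B).
\end{equation}
Indeed, an edge between $A\setminus B$ and $B\setminus A$ is counted only on the right, and every other edge is counted equally often on both sides.

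\begin{definition}[Isoperimetric number]
The isoperimetric number $\iota=\iota(G_n)$ is the largest number such that
\begin{equation}\label{eq-iso}
b(A)\geq\iota\min\{|A|,|A^c|\}\qquad\text{for all }A\subseteq[n].
\end{equation}
\end{definition}

Taking a single vertex for $A$ shows that $\iota\leq r$. The randomness of the graph is used only through the following result.

\begin{proposition}[Bollob\'as~\cite{Bol}]\label{prop-bol}
For every $r\geq3$, a random $r$-regular graph satisfies $\iota\geq r/2-\sqrt{r\log2}$ whp.
\end{proposition}

\subsection{Ising model, dynamics and metastability}

Fix a field $h>0$. The energy of $\sigma\in\{-1,+1\}^n$ is
\[
H(\sigma)=-\sum_{\{u,v\}\in E_n}\sigma_u\sigma_v-h\sum_{v\in[n]}\sigma_v .
\]
We identify a configuration with its set of plus spins. Thus $\boxminus=\varnothing$, $\boxplus=[n]$ and
\begin{equation}\label{eq-H}
H(A)-H(\boxminus)=2b(A)-2h|A|.
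\end{equation}
In particular, $\boxplus$ is the only minimizer of $H$.

{\em Glauber dynamics} at inverse temperature $\beta$ is the discrete time Markov chain that moves from $A$ to $B$ with probability
\[
c(A,B)=\tfrac1n\,e^{-\beta\max\{H(B)-H(A),0\}}\qquad\text{if }|A\triangle B|=1,
\]
and stays at $A$ with the remaining probability $c(A,A)$. It is reversible with respect to the Gibbs measure $\mu(A)\propto e^{-\beta H(A)}$. We write $\prob_A$ and $\expec_A$ for the chain started at $A$, and $\tau_\boxplus$ for the hitting time of $\boxplus$.

A {\em path} is a finite sequence of sets in which consecutive sets differ in at most one vertex. The {\em communication height} $\Phi(A,B)$ is the minimum, over all paths from $A$ to $B$, of the largest energy on the path. For $A\neq\boxplus$ put
\[
V_A=\min_{B:\,H(B)<H(A)}\Phi(A,B)-H(A),\qquad D_A=\Phi(A,\boxplus)-H(A).
\]
The number $V_A$ is the {\em stability level} of $A$. Let $\Gamma=\max_{A\neq\boxplus}V_A$. A configuration $\eta\neq\boxplus$ is {\em metastable} if $V_\eta=\Gamma$.

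We need three facts about the energy landscape, for suitable $\Gamma_\ell,\Gamma_u>0$:
\begin{description}
\item[Condition (1)] $D_\boxminus\geq\Gamma_\ell$;
\item[Condition (2)] $D_A\leq\Gamma_u$ for all $A\neq\boxplus$;
\item[Condition (3)] $V_A<D_\boxminus$ for all $A\notin\{\boxminus,\boxplus\}$.
\end{description}

\begin{proposition}[Metastable time]\label{prop-time}
Assume Conditions {\bf(1)} and {\bf(2)}, and let $\eta$ be $\boxminus$ or a metastable state. Then, for all $\beta,\varepsilon>0$,
\begin{equation}\label{eq-time}
\prob_\eta\big[e^{\beta(\Gamma_\ell-\varepsilon)}<\tau_\boxplus<e^{\beta(\Gamma_u+\varepsilon)}\big]\geq1-(2^n+n8^n)e^{-\beta\varepsilon}.
\end{equation}
Under Condition {\bf(3)}, the only metastable state is $\boxminus$.
\end{proposition}

Statements of this kind are standard, see~\cite{MNOS,CN,Dom}. Appendix~\ref{apx} contains a direct proof.

\section{Main result and discussion}

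We prove the main theorem of~\cite{Dom} in the following form.

\begin{theorem}[Metastability on random regular graphs]\label{thm-main}
Let $C_0=10^{-5}$ and $C_1=5/6<\sqrt3/2$, and let $C_2>0$ be arbitrary. Let $r\geq3$ and $0<h<C_0\sqrt r$. Then, whp, a random $r$-regular graph has the following properties.
\begin{enumerate}
\item[(a)] If $\eta$ is $\boxminus$ or a metastable state, then
\[
\lim_{\beta\to\infty}\prob_\eta\big[e^{\beta(r/2-C_1\sqrt r)n}<\tau_\boxplus<e^{\beta(r/2+C_2\sqrt r)n}\big]=1.
\]
\item[(b)] The only metastable state is $\boxminus$.
\end{enumerate}
\end{theorem}

In~\cite{Dom}, the constant $C_0$ is taken sufficiently small and $C_2$ sufficiently large. Part~(b) is stated there for $r\geq6$ and is expected to hold for $r=3,4,5$. To our knowledge these three cases were open. They need no separate treatment here.

We have not optimized $C_0$. Its small value is needed only for part~(b): our bounds on $\Gamma_\ell$ and $\Gamma_u$ hold whenever $0<h<\iota$.

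The proof also shows that the event in part~(a) fails with probability at most $(2^n+n8^n)e^{-\beta\delta n}$, where $\delta=\min\{10^{-4},C_2\}$. This tends to zero as $n\to\infty$, uniformly in $\beta\geq3/\delta$. Hence $n$ and $\beta$ may be sent to infinity together, which was asked in~\cite{Dom}.

\section{Proofs}

Each of the next three subsections establishes one condition, for a deterministic $r$-regular graph. The theorem is deduced in Section~\ref{sec-end}.

\subsection{Condition (1): lower bound on the barrier}

The following argument is that of~\cite[Proposition~4.1]{Dom}; see also~\cite{MS}.

\begin{proposition}[Lower bound]\label{prop-lower}
If $0<h<\iota$, then $D_\boxminus\geq(\iota-h)(n-1)$.
\end{proposition}

\begin{proof}
A path from $\boxminus$ to $\boxplus$ contains a set $A$ of size $\lfloor n/2\rfloor$. By~\eqref{eq-iso} and~\eqref{eq-H}, this set satisfies $H(A)-H(\boxminus)\geq2(\iota-h)\lfloor n/2\rfloor$.
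\end{proof}

\subsection{Condition (2): upper bound on all barriers}

\begin{proposition}[Upper bound]\label{prop-upper}
If $h>0$, then $D_A\leq rn/2+2r$ for all $A\neq\boxplus$.
\end{proposition}

\begin{proof}
Let $s=|A^c|$ and $S_s=A^c$. For $k=s,\dots,1$, obtain $S_{k-1}$ from $S_k$ by deleting a vertex with the fewest neighbors in $S_k$. This vertex has at most $2e(S_k)/k$ such neighbors, so $e(S_{k-1})\geq\frac{k-2}{k}e(S_k)$. For $2\leq k\leq s$ it follows that
\[
2e(S_k)\geq\frac{k(k-1)}{s(s-1)}\,2e(S_s)\geq\frac{k(k-1)}{s^2}\big(rs-b(A)\big)\geq\frac{rk(k-1)}{s}-b(A),
\]
and the resulting bound is trivial for $k\leq1$. Therefore
\[
b(S_k)=rk-2e(S_k)\leq b(A)+\frac{rk(s-k+1)}{s}\leq b(A)+\frac{rn}4+r.
\]
The sets $S_s^c,\dots,S_0^c$ form a path from $A$ to $\boxplus$ along which the field term in~\eqref{eq-H} decreases. Hence the energy on this path is at most $H(A)+rn/2+2r$.
\end{proof}

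\subsection{Condition (3): comparison of stability levels}

Among all paths from $\varnothing$ to $[n]$, fix one, $P_0,\dots,P_L$, for which
\[
w=\max_{0\leq k\leq L}b(P_k)
\]
is smallest, and put $m=w/(2r)$. This path contains a set of size $\lfloor n/2\rfloor\geq n/3$, and the graph has $rn/2$ edges. Hence
\begin{equation}\label{eq-w}
w\geq\iota n/3\qquad\text{and}\qquad m\leq n/4.
\end{equation}
The next lemma says that, from any configuration, one of $\boxminus$ and $\boxplus$ can be reached while the boundary grows by at most $w-\iota m$.

\begin{lemma}\label{lem-key}
For every $A\subseteq[n]$ there are a set $B\in\{A,A^c\}$ with $|B|\geq m$ and a path from $B$ to $[n]$ on which $b\leq b(A)+w-\iota m$.
\end{lemma}

\begin{proof}
Let $j$ be the largest index such that
\[
\min\{|P_j\cap A|,\,|P_j\cap A^c|\}\leq m.
\]
It exists because $P_0=\varnothing$. Choose $B\in\{A,A^c\}$ with $|P_j\setminus B|\leq m$, and recall that $b(B)=b(A)$.

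First go from $B$ to $B\cup P_j$ by adding the missing vertices one at a time. This raises $b$ by at most $rm=w-rm\leq w-\iota m$.

Then follow the sets $B\cup P_k$ for $j<k\leq L$. By the choice of $j$, both $P_k\cap B$ and $P_k\setminus B$ have more than $m$ elements. The second set lies in the complement of the first, so $b(P_k\cap B)\geq\iota m$ by~\eqref{eq-iso}. Now~\eqref{eq-sub} gives
\[
b(B\cup P_k)\leq b(B)+b(P_k)-b(P_k\cap B)\leq b(A)+w-\iota m.
\]

Finally, if $j<L$, then $|B|=|P_L\cap B|>m$. If $j=L$, then $|B|\geq n-m\geq m$ by~\eqref{eq-w}.
\end{proof}

It remains to see that a small field cannot cancel the saving $\iota m$.

\begin{proposition}[Comparison of stability levels]\label{prop-unique}
If $0<h<\iota^2/(12r)$, then $V_A<D_\boxminus$ for all $A\notin\{\boxminus,\boxplus\}$.
\end{proposition}

\begin{proof}
We have $h<\iota$ because $\iota\leq r$, and~\eqref{eq-w} gives $\iota m\geq\iota^2n/(6r)>2hn$.

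Apply Lemma~\ref{lem-key} to $A$. If $B=A$, the path leads from $A$ to $\boxplus$, which has lower energy than $A$. If $B=A^c$, take complements to get a path from $A$ to $\boxminus$ with the same values of $b$. In this case $\boxminus$ has lower energy than $A$ by~\eqref{eq-H}, since $|A^c|\geq m$ implies
\[
b(A)\geq\min\{\iota|A|,\iota m\}>h|A|.
\]
The field term in~\eqref{eq-H} varies by at most $2hn$, so in both cases
\[
V_A\leq2(w-\iota m)+2hn<2w-2hn\leq D_\boxminus .
\]
The last inequality holds because every path from $\boxminus$ to $\boxplus$ contains a set with $b\geq w$.
\end{proof}

\begin{remark}
This subsection uses only that the degrees are at most $r$. Thus $\boxminus$ is the unique metastable state on any bounded degree expander, for a range of fields that does not depend on $n$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-end}

By Proposition~\ref{prop-bol}, and since $r\geq3$, we have whp
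\[
\iota\geq r/2-0.833\sqrt r\geq r/60.
\]
On this event $h<10^{-5}r<\iota^2/(12r)<\iota$. Propositions~\ref{prop-lower}, \ref{prop-upper} and~\ref{prop-unique} then give Conditions {\bf(1)}, {\bf(2)} and {\bf(3)} with
\[
\Gamma_\ell=(r/2-0.8331\sqrt r)(n-1)>0\qquad\text{and}\qquad\Gamma_u=rn/2+2r.
\]
Let $\delta=\min\{10^{-4},C_2\}$. For all large $n$,
\[
\Gamma_\ell-\delta n\geq(r/2-C_1\sqrt r)n\qquad\text{and}\qquad\Gamma_u+\delta n\leq(r/2+C_2\sqrt r)n.
\]
Both parts of the theorem follow from Proposition~\ref{prop-time} with $\varepsilon=\delta n$.\qed

\appendix
\section{Metastable time}\label{apx}

We prove Proposition~\ref{prop-time} in three standard steps. The first is the concatenation argument of~\cite{CN}. The third is the usual bound on a Green function by the resistance of one path, cf.~\cite[Chapter~9]{LP}.

\paragraph{Metastable states.}
For all $A\neq\boxplus$,
\begin{equation}\label{eq-VD}
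V_A\leq D_A\leq\Gamma.
\end{equation}
The first inequality holds because $H(\boxplus)<H(A)$. For the second, go from $A$ to a configuration of lower energy without exceeding $H(A)+\Gamma$, and repeat from there. The starting energies strictly decrease, so this ends at $\boxplus$ and never exceeds $H(A)+\Gamma$.

Condition {\bf(3)} and~\eqref{eq-VD} give $V_A<\Gamma$ for all $A\notin\{\boxminus,\boxplus\}$. The maximum defining $\Gamma$ is then attained at $\boxminus$ and nowhere else, which is the last claim of the proposition.

By~\eqref{eq-VD}, every metastable state $\eta$ has $D_\eta=\Gamma\geq D_\boxminus$. Under Condition {\bf(1)}, we therefore have $D_\eta\geq\Gamma_\ell$ for each $\eta$ allowed in~\eqref{eq-time}.

\paragraph{Lower bound on the hitting time.}
If $\tau_\boxplus\leq T$, then at some time $1\leq t\leq T$ the chain is at a set $A$ with $H(A)\geq H(\eta)+\Gamma_\ell$. Since $\mu$ is stationary, the chain started from $\eta$ is at a given such $A$ at a given time with probability at most $\mu(A)/\mu(\eta)\leq e^{-\beta\Gamma_\ell}$. A union bound over $t$ and $A$, with $T=e^{\beta(\Gamma_\ell-\varepsilon)}$, yields
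\begin{equation}\label{eq-early}
\prob_\eta\big[\tau_\boxplus\leq e^{\beta(\Gamma_\ell-\varepsilon)}\big]\leq2^ne^{-\beta\varepsilon}.
\end{equation}

\paragraph{Upper bound on the hitting time.}
Fix $A\neq\boxplus$. Let $g(X)$ be the expected number of visits to $A$ at times $0\leq t<\tau_\boxplus$ for the chain started from $X$. It is finite because the chain is finite and irreducible. We have $g(\boxplus)=0$, and the Markov property gives $g(\eta)\leq g(A)$ and
\[
\sum_Yc(X,Y)\big(g(X)-g(Y)\big)=\mathbf 1_{\{X=A\}}\qquad\text{for }X\neq\boxplus.
\]
Multiply by $\mu(X)g(X)$ and sum over $X$. By reversibility,
\begin{equation}\label{eq-green}
\mu(A)g(A)=\sum_{\{X,Y\}}\mu(X)c(X,Y)\big(g(X)-g(Y)\big)^2,
\end{equation}
where the sum is over unordered pairs.

By Condition {\bf(2)} there is a path from $A$ to $\boxplus$, without repeated sets, on which $H\leq H(A)+\Gamma_u$. It has fewer than $2^n$ steps, so one of its steps $(X,Y)$ satisfies $g(X)-g(Y)\geq2^{-n}g(A)$. For this step,
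\[
\mu(X)c(X,Y)=\tfrac1n\min\{\mu(X),\mu(Y)\}\geq\tfrac1n\,\mu(A)e^{-\beta\Gamma_u}.
\]
Keeping only this term in~\eqref{eq-green} gives $g(\eta)\leq g(A)\leq n4^ne^{\beta\Gamma_u}$. Summing over $A$, we get $\expec_\eta[\tau_\boxplus]\leq n8^ne^{\beta\Gamma_u}$. By Markov's inequality,
\[
\prob_\eta\big[\tau_\boxplus\geq e^{\beta(\Gamma_u+\varepsilon)}\big]\leq n8^ne^{-\beta\varepsilon}.
\]
Together with~\eqref{eq-early}, this proves~\eqref{eq-time}.\qed

\end{document}
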